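# Exact Counts and an Ignition Threshold for Polychronous Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimal model of polychronous groups introduced by Maier and Miller is studied analytically. An exact formula is derived for the expected number of groups, together with a scaling law in one and two dimensions. The dependence on the connectivity parameters, previously described as exponential, is polynomial, and the excess of groups under distance-dependent delays is explained. The model is also shown to have a sharp ignition threshold. Suppose that each of $N$ neurons draws $m$ inputs from the whole network, with delays uniform on $\{1,\dots,D\}$, where $D\to\infty$ and $D\le\sqrt N$. Below $m^2=2ND/\ln(N^2D)$, every group dies out after $O(\ln N)$ spikes. Above it, some pair of spikes sets the entire network firing forever.

## I. Introduction

Conduction delays allow a neural network to respond to the timing of spikes. Two spikes emitted at different moments may reach a third neuron together and make it fire, and the three spikes may then excite further neurons. Izhikevich [1] called the resulting patterns *polychronous groups* and proposed them as carriers of memory. They are related to the synfire chains of Abeles [2] and the synfire braids of Bienenstock [3].

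Maier and Miller [4] reduced the phenomenon to a random digraph with integer delays, in which a neuron fires on two simultaneous arrivals. Their simulations showed a number of groups, or *polygroups*, linear in the number of neurons. They reported exponential growth with the number of inputs, and rapid decay with the connection radius and the range of delays. They left open how these trends combine in a large network, and why delays proportional to distance give more groups. They also noted that some groups never terminate.

Later work has provided detection algorithms [5] and numerical studies of the role of topology [6,7]. Coincidence probabilities have been estimated in a related coding model [8]. We know of no earlier derivation of the number of groups, or of the point at which unending groups appear.

The closest rigorous results concern bootstrap percolation, where inputs accumulate forever and timing plays no part. Feige, Krivelevich and Reichman [9] found the order of the threshold for two vertices to infect the random graph $G_{n,p}$. Angel and Kolesnik [10] found the sharp threshold $np^2=1/(4\ln n)$. We borrow from [10] the idea of applying the second moment method to triangle-free cascades. In the present model, however, spikes expire and neurons can fire again, so the barrier to growth is different and small circuits can oscillate indefinitely.

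In this paper we compute the expected number of polygroups for all values of $m$, $r$ and $D$, and show that in large networks it is governed by one combination of them. We then determine when a polygroup can grow without limit. The constant in that threshold is explicit because the spikes in transit behave like the customers of a queue with a known stationary law.

## II. Description of the model

### A. Network model

The $N$ neurons occupy a ring or a periodic square grid. The $n$ other neurons within distance $r$ of a neuron $z$ are *eligible* for $z$. On the ring, $n=2r$. Independently for each $z$, a list of $m\ge2$ distinct inputs is drawn uniformly from the eligible neurons. Each of these synapses receives an independent delay, uniform on $\{1,\dots,D\}$. A neuron fires at time $t$ if at least two spikes reach it at time $t$, and there is no refractory period.

A *seed* is a pair of imposed spikes of two different neurons, taken up to translation in time. Its *cascade* consists of these two spikes and all the spikes they cause. As in [4], a seed is a polygroup if its cascade has at least four spikes. We write $G$ for the number of polygroups and set

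$$\lambda=\frac{m(m-1)}{nD},\qquad p=\frac{m(m-1)}{n(n-1)} .$$

Here $p$ is the probability that two given eligible neurons are both inputs of $z$.

### B. Finding polychronous groups

A *trigger* is a neuron $c$ together with two of its inputs $a,b$, with delays $d_a,d_b$. It determines the seed in which $a$ and $b$ fire at times $-d_a$ and $-d_b$, so that $c$ fires at time $0$. Every polygroup has a trigger, and therefore

$$G\le N\binom m2 .$$

This already excludes exponential growth in $m$.

Fix a trigger. For $z\ne c$, let $p_z$ be the probability that the spikes of $a$ and $b$ coincide at $z$. Let $p_z'$ be the probability that at least two of the spikes of $a,b,c$ coincide at $z$. These events depend only on the list of $z$, so they are independent for different $z$, and independent of the list of $c$.

Let $J$ be the number of $z\neq c$ at which the spikes of $a$ and $b$ coincide. The seed has $1+J$ triggers, so we give each the weight $1/(1+J)$. The seed fails to be a polygroup exactly when no two of the three spikes coincide at any $z\ne c$, and in that case $J=0$. Since $1/(1+J)=\int_0^1(1-s)^J\,ds$,

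$$\mathbb E G=N\binom m2\left\langle \int_0^1\prod_{z\ne c}(1-sp_z)\,ds-\prod_{z\ne c}(1-p'_z)\right\rangle . \tag{1}$$

The brackets denote the average over the positions and delays of $a$ and $b$.

In Section III the circumference, or the side of the grid, exceeds $4r$. The average in (1) is then independent of $N$, so $\mathbb EG$ is exactly proportional to $N$. The weight of the triggers at $c$ is bounded and depends only on lists within distance $2r$ of $c$. For fixed $m,r,D$ this gives $\operatorname{Var}G=O(N)$, and $G/N$ converges in probability.

## III. Analytical results

### A. Results for one dimensional systems

We state the scaling law in a form that also covers the grid. Let $\omega(v)$ be the fraction of the unit ball that is covered by its translate by $v$. Take $x,y$ uniform in the unit ball and $U,U'$ uniform in $[0,1]$, all independent. Put

$$\alpha=\omega(x-y)(1-|U-U'|),\qquad \beta=\omega(x)(1-U)+\omega(y)(1-U').$$

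**Theorem 1.** *As $r,D\to\infty$, uniformly over all $m\ge2$ for which $\lambda$ is below a fixed constant,*

$$\mathbb EG=N\binom m2F(\lambda)\left[1+O\!\left(\frac1r+\frac1D\right)\right],\qquad F(\lambda)=\mathbb E\left[\frac{1-e^{-\lambda\alpha}}{\lambda\alpha}-e^{-\lambda(\alpha+\beta)}\right]. \tag{2}$$

*Proof.* Place $c$ at the origin and $a,b$ at $rx,ry$. Write $U=d_a/D$, $U'=d_b/D$ and $\epsilon=1/r+1/D$.

Two spikes emitted $\Delta\le D$ steps apart coincide at a neuron for which both sources are eligible with probability $p(D-\Delta)/D^2$. Two sources separated by $rv$ are both eligible for $n[\omega(v)+O(1/r)]$ neurons. All three spikes coincide at a given neuron with probability at most $p/D^2$. Hence

$$\sum_zp_z=\lambda[\alpha+O(\epsilon)],\qquad \sum_zp'_z=\lambda[\alpha+\beta+O(\epsilon)],\qquad \sum_z(p'_z)^2=O(\lambda^2/n).$$

The bracketed quantity in (1) thus equals the one in (2) up to $O(\lambda\epsilon)$. The latter is Lipschitz in $(x,y,U,U')$ with constant $O(\lambda)$, so replacing the lattice average by an integral costs another $O(\lambda\epsilon)$. Finally, $F(\lambda)\ge\mathbb E[e^{-\lambda\alpha}(1-e^{-\lambda\beta})]$, which is at least a positive constant times $\lambda$. ∎

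For small $\lambda$,

$$F(\lambda)=\kappa\lambda+O(\lambda^2),\qquad \kappa=\tfrac12\mathbb E\alpha+\mathbb E\beta=\tfrac13\mathbb E\,\omega(x-y)+\mathbb E\,\omega(x).$$

On the ring $\omega(v)=1-|v|/2$, and the two averages of $\omega$ are $2/3$ and $3/4$. Thus $\kappa=35/36$, and as $r,D\to\infty$ with $\lambda\to0$,

$$\mathbb EG\sim\frac{35}{144}\,\frac{N\,m^2(m-1)^2}{rD}. \tag{3}$$

The count grows as the fourth power of $m$ and is inversely proportional to both $r$ and $D$.

The largest system in [4] had $N=5000$, $m=100$, $r=500$ and $D=40$, so $\lambda=0.2475$. Expanding (2) to second order about the means of $\alpha$ and $\alpha+\beta$ gives about $4.9\times10^6$ distinct groups. If a group is instead counted once per trigger, the first term of $F$ is replaced by $1$ and the result is about $6.2\times10^6$. The reported value was slightly above $6.1\times10^6$. It agrees with the second convention, although we cannot tell how duplicates were treated in that run.

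Equation (2) also gives the extrapolation sought in [4]. With $N=10^{11}$, $m=10^3$, $r=5000$ and $D=400$, we again have $\lambda\approx0.25$, and the model contains about $10^{16}$ groups.

### B. Results for two dimensional systems

On the grid, $\omega=(\psi-\sin\psi)/\pi$ at distance $2\cos(\psi/2)$. Integration in polar coordinates gives

$$\mathbb E\,\omega(x)=\frac2\pi\int_{2\pi/3}^{\pi}(\psi-\sin\psi)\sin\psi\,d\psi=1-\frac{3\sqrt3}{4\pi},$$

$$\mathbb E\,\omega(x-y)=\frac2{\pi^2}\int_0^\pi(\psi-\sin\psi)^2\sin\psi\,d\psi=1-\frac{16}{3\pi^2}.$$

Thus $\kappa\approx0.740$. At equal $N,m,n,D$ and small $\lambda$, the grid has about $0.76$ times as many groups as the ring. The ratio measured in [4], at $n=8$, was about $0.8$.

### C. Choosing connection delays deterministically

Now let each delay on the ring equal the distance travelled, so that $D=r$. Equation (1) still holds. Let $p_*$ be the probability that at least two of three given eligible neurons are inputs, so that $p_*=3p-2p(m-2)/(n-2)$.

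**Theorem 2.** *With these delays, $\mathbb EG/[N\binom m2]$ is the average, over the $\binom{2r}2$ placements of $a$ and $b$, of the following quantity. If they lie on opposite sides of $c$, at distances $x$ and $y$, it is*

$$1-(1-p)^{2r-x-y}.$$

*If they lie on the same side, at distances $x<y$, it is*

$$\frac{1-(1-p)^{k}}{kp}-(1-p)^{y-1}(1-p_*)^{r-y},\qquad k=r-(y-x).$$

*As $r\to\infty$ with $m^2/r\to0$, the expected count is asymptotically $3r/5$ times that for random delays with $D=r$.*

*Proof.* Put $c$ at $0$ and $a$ at $x>0$. The spike of $a$ would reach $z$ at time $|z-x|-x$, and that of $c$ at time $|z|$. Taking eligibility into account, they can coincide exactly at the sites $x-r\le z\le-1$.

If $b$ is on the opposite side, it supplies $r-y$ further sites, disjoint from these. The spikes of $a$ and $b$ can then coincide only at $c$. This gives the first formula.

If $b$ is at $y>x$, the spikes of $a$ and $b$ can coincide at the $k-1$ sites $y-r\le z\le x-1$ with $z\ne0$. All three spikes are in step at $r-y$ sites, and exactly two are in step at $y-1$ sites. This gives the second formula.

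When $rp\to0$ we have $p_*\sim3p$. To first order the two formulas become $p(2r-x-y)$ and $p(3r-2y-k/2)$, with averages asymptotic to $rp$ and $4rp/3$. The two cases are asymptotically equally likely, so the overall average is $7rp/6\sim7r\lambda/12$. Dividing by $35\lambda/36$ gives $3r/5$. ∎

This accounts for the excess observed in [4]. Spikes travelling in the same direction remain in step, so a coincidence no longer costs a factor of order $1/D$. For $m=r=5$ we have $p=2/9$ and $p_*=1/2$, and the average of the 45 terms is $0.567$. The fraction measured in [4] with deterministic delays was approximately $0.6$.

## IV. Ignition by polygroups

We return to random delays on the ring. We say that a seed *ignites* the network if, from some time on, every neuron fires at every step. "With high probability" means with probability tending to one as $N\to\infty$.

**Theorem 3.** *Let $N\to\infty$ with $N\ge2r+1$ and $N/r$ bounded. Let $D\to\infty$ with $D\le\sqrt N$. Put $L=\ln(N^2D)$ and fix $\varepsilon>0$.*

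*(a) If $\lambda\le(2-\varepsilon)/L$, then with high probability every cascade has $O(\ln N)$ spikes.*

*(b) If $N=2r+1$ and $\lambda\ge(2+\varepsilon)/L$, then with high probability some seed ignites the network. For the other values of $N$, the same holds if $\lambda\ge(4+\varepsilon)/L$.*

Some restriction on $N/r$ is needed. Three neurons joined in a cycle by delays $1$ in one direction and $2$ in the other can fire in rotation forever. For fixed $m,r,D\ge2$, a long ring contains such a circuit with high probability.

Adding synapses only enlarges cascades, so we may assume that $\lambda L$ converges to the constant in the hypothesis. Let

$$q=\frac m{nD}$$

be the probability of a synapse with prescribed eligible source, target and delay. Then $nDq^2\sim\lambda$, $q=(ND)^{-1/2}N^{o(1)}$ and $q\le1/D$. Only seeds whose spikes are fewer than $D$ steps apart matter, and there are at most $N^2D=e^L$ of them. Below, $c$ and $C$ denote positive constants.

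### A. Revealing the network

A spike is *live* at time $t$ if it was emitted during $[t-D,t-1]$. A *query* names a target $z$ and two live spikes of distinct neurons eligible for $z$. It asks whether $z$ has the two synapses, with the right delays, that bring these spikes to it at time $t$.

We explore a cascade in order of time and then of neuron index, querying each target until the first positive answer. The target then fires, the two spikes are called its *parents*, and the two synapses become *marked*. The *order* of a query, or of the spike it creates, is the number of its two synapses that were not yet marked. A spike created at a neuron that has not fired before is a *recruit*. Every exploration will stop after at most $M=O(L)$ spikes. Put $\eta=N^{-1/3}$.

**Lemma 1.** *In one exploration, or two performed in succession, a query of order $j$ has conditional probability at most $(1+\eta)q^j$ of a positive answer. If its target has no marked synapses, and this pair of synapses has not been asked about before, the probability is at least $(1-\eta)q^2$.*

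*Proof.* The lists remain independent given the answers. What is known about the list of $z$ is that it contains its marked synapses and does not contain certain pairs.

Condition only on the marked synapses. Any $j$ further prescribed synapses are present with probability at most $q^j$. Among the excluded pairs, $O(M^2D)$ contain no marked synapse and $O(M^3)$ contain one. The probability that some excluded pair is present is therefore $O(M^2Dq^2+M^3q)=o(\eta)$. This proves the upper bound.

For the lower bound, the two synapses are present with unconditional probability $q^2(1-O(1/m))$, and $1/m=o(\eta)$. Given that they are present, the same estimate shows that no excluded pair is present with probability $1-o(\eta)$. ∎

We generate each answer by comparing an unused uniform random variable with its conditional probability. Queries that could create recruits draw on one supply of such variables. All other queries draw on a second, independent supply, indexed by *labels* specified below. A label for a query of order $j$ is *open* if its variable is below $(1+\eta)q^j$. A positive answer requires an open label.

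Conditioning on the second supply does not affect the bound $(1+\eta)q^2$ for recruits. **The next two lemmas hold conditionally on the second supply**, so their bounds can be multiplied by probabilities that labels are open.

We use the following insensitivity theorem [11, Theorem 1]. Suppose customers arrive at rate $b(j)$ when $j$ are present, and stay for independent, identically distributed times of mean one. Suppose a probability law $\pi$ satisfies $(j+1)\pi(j+1)=b(j)\pi(j)$ and $\sum_jb(j)\pi(j)<\infty$. Then the system has a stationary version with occupancy law $\pi$, whatever the distribution of the stays.

**Lemma 2.** *Fix $a\ge0$ and $0\le y_0<y$. Let certain recruits be counted, and let $Y_t$ of them be live at time $t$. Suppose that, until the exploration stops, at most $\frac n2\big(Y_t+(a+o(1))/\lambda\big)^2$ queries at time $t$ can create a counted recruit. Then $Y_t$ reaches $y/\lambda$ with probability at most*

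$$\exp\left(-\frac{W-o(1)}\lambda\right),\qquad W=\int_{y_0}^y\ln\frac{2x}{(x+a)^2}\,dx .$$

*Proof.* By continuity of $W$ we may assume $a,y_0>0$. The number of counted recruits created at time $t$ is dominated by a Poisson variable of mean $b(Y_t)/(D+1)$, where $b(j)=(1+o(1))\lambda(j+a/\lambda)^2/2$ is increasing in $j$.

Let $K=\lceil y/\lambda\rceil$. Consider a stationary continuous-time queue in which each customer stays for exactly $D+1$ steps. Its arrival rate is $b(j)/(D+1)$ for $j<K$, and zero at $K$.

Until the queue first holds $K$ customers, we can match each counted recruit at time $t$ with an arrival in $(t-1,t]$. Indeed, that customer is present throughout $(t,t+D]$. By induction the queue holds at least $Y_t$ customers throughout $(t-1,t]$, so its arrival rate is large enough to continue the matching.

The exploration lasts at most $MD$ steps. Counting transitions from $K-1$ to $K$ in the stationary queue bounds the required probability by $(1+MK)\pi(K)$. Finally,

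$$\pi(K)\le\prod_{j=\lfloor y_0/\lambda\rfloor}^{K-1}\frac{b(j)}{j+1}=e^{-(W+o(1))/\lambda}.\qquad∎$$

For $a=y_0=0$ the integral is

$$V(y)=y+y\ln(2/y),\qquad V(2)=2,\qquad V(0.18)>0.61 .$$

For $a=0.18$, $y_0=0.02$ and $y=1.62$, it is $1.6-0.36\ln9>0.8$.

**Lemma 3.** *Fix $y>0$ and $x>y/2$. Follow a family of spikes, whose membership is decided at creation, for as long as it has at most $s$ members and at most $(y+o(1))/\lambda$ live members. The probability that $xs$ recruits are created with both parents in the family is at most $e^{-cs}$, where $c$ depends only on $x$ and $y$.*

*Proof.* Each spike is live for $D$ steps, so at most $nDs(y+o(1))/(2\lambda)$ queries are involved. The number of recruits is dominated by a binomial variable of mean $(y/2+o(1))s$, and the Chernoff bound applies. ∎

### B. Below the threshold

Take $M=\lceil AL\rceil$, where $A$ is a large constant. Call a spike a *repeat* if its neuron has fired before. If a repeat uses a marked synapse, the parent on that synapse is itself a repeat, because the synapse has already carried an earlier spike.

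The first repeat therefore has order 2. Let it belong to the neuron $u$, which fires at times $t_1$ and $t_1+T$. The second repeat has order 1 or 2, since a repeat of order 0 needs repeats of two distinct neurons as parents. Let it belong to $u'$, whose first spike is at time $t_2$. We call the cascade *echoing* if the second repeat has order 1.

We stop the exploration as soon as one of the following rules applies, giving priority to the earlier rule.

1. A third repeat of positive order occurs.
2. The second repeat has order 2, $u'\ne u$, and it occurs at time $t_2+T$.
3. The cascade is echoing and $u'$ fires a third time.
4. There are $M$ spikes.

**Lemma 4.** *Before the stop, a cascade that is not echoing has at most two repeats. In an echoing cascade, each repeat occurs $T$ steps after a spike of the same neuron, $u$ fires at most four times, and every other neuron fires at most twice. If rule 3 stops a cascade, then rule 2 stops the cascade of some other seed.*

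*Proof.* Consider the first repeat of order 0, if there is one. Its parents are the two earlier repeats, so $u'\ne u$, and its neuron $w$ is neither of these. The first spike of $w$ used the same two synapses and so had the first spikes of $u$ and $u'$ as parents. Hence $u'$ repeated at time $t_2+T$. Since rule 2 did not apply, the cascade is echoing. This proves the first claim.

In an echoing cascade, the marked synapse used by the second repeat comes from $u$. Thus $u'\ne u$, the repeat occurs at $t_2+T$, and $u'$ now has three marked synapses. These come from $u$, from the neuron $v$ that supplied the other parent of its first spike, and from one further neuron. All later repeats have order 0 unless rule 1 applies.

Let $\mathcal P$ be the cascade of the seed $\{(u,t_1),(u',t_2)\}$. It is contained in the original cascade. We claim that

$$(w,t+T)\text{ is a repeat}\quad\Longrightarrow\quad(w,t)\in\mathcal P. \tag{4}$$

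This holds for the first two repeats. The parents of any later repeat are repeats. By induction their predecessors lie in $\mathcal P$, and these coincide at $w$ at time $t$. This proves (4).

A neuron other than $u,u'$ has at most two marked synapses. By (4), it can fire a third time only after both of their sources have done so. Thus no neuron other than $u$ fires a third time before $u'$ does. The neuron $u$ has at most four marked synapses (two if it belongs to the seed), each carrying at most two spikes. It therefore fires at most four times.

Finally, suppose that rule 3 applies, so that $u'$ fires at $t_2+2T$ with order 0. The neuron $v$ has not repeated. Otherwise (4) would place its first spike in $\mathcal P$, whereas the only spike of $\mathcal P$ before $t_2$ is $(u,t_1)$. So one parent of the third spike of $u'$ is $(u,t_1+2T)$.

By (4), $\mathcal P$ contains both $(u,t_1+T)$ and $(u',t_2+T)$. These are the first two repeats of the original cascade, and hence also of $\mathcal P$. In the exploration of $\mathcal P$, the neuron $u'$ belongs to the seed and has no marked synapses, so its repeat has order 2. Rule 2 therefore stops $\mathcal P$. ∎

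To prove part (a), it now suffices to show that each of rules 1, 2 and 4 stops a given seed with probability $o(e^{-L})$.

*Rules 1 and 2.* Number the spikes and marked synapses in order of creation. Among the first $s$ spikes, we label the queries that could create repeats as follows.

- A query that would invoke rule 2 is labelled by the first spike of its target and its two parents. Its time is then determined, so there are at most $s^3$ labels.
- Any other query of order 2 is labelled by these data and one delay, giving at most $s^3D$ labels.
- A query of order 1 is labelled by its marked synapse and its two parents, giving at most $2s^3$ labels.

No label is used twice. Rule 1 requires an open label of the second kind and two further open labels of the second or third kind. Rule 2 requires open labels of the first and second kinds. Since $Dq^2\le q$, the probability that the required labels exist is

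$$O(s^9Dq^4)=O(s^9\lambda^2e^{-L}).$$

By Lemma 4, reaching $s/2$ spikes requires at least $s/10$ recruits once $s$ exceeds a constant. These come from at most $nDs^2$ queries. Given the second supply, this has probability at most $(C\lambda s)^{s/10}$. Applying this bound for $s\le c/\lambda$, and using monotonicity in $s$ and $M=O(1/\lambda)$, we obtain a bound $Ce^{-cs}$ for all $s\le2M$.

Summing over the dyadic ranges $(s/2,s]$ in which the stop may occur, rules 1 and 2 have total probability $O(\lambda^2e^{-L})=o(e^{-L})$.

*Rule 4 without echo.* All but at most four spikes before the stop are recruits. Choose $y<2$ with $V(y)>2-\varepsilon/2$. By Lemma 2, the number of live recruits stays below $y/\lambda$ except with probability $o(e^{-L})$. By Lemma 3, the probability of then reaching $M$ spikes is at most $e^{-cM}$, which is $o(e^{-L})$ for large $A$.

*Rule 4 with echo.* An echo requires open labels of the second and third kinds. These exist with probability

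$$O(M^6Dq^3)=N^{-3/2+o(1)}D^{-1/2}\le e^{-0.7L+o(L)}, \tag{5}$$

where we used $D\le\sqrt N$. Condition on the second supply, and take a union bound over the at most $M^2$ possible indices of the first spikes of $u$ and $u'$.

Call a spike *inner* if it belongs to one of these two neurons, or if it is a recruit with two inner parents. If $w\ne u,u'$ repeats, then its first spike is inner. To see this, note that each parent of that first spike is followed by a repeat. Each parent therefore belongs to $u$ or $u'$, or is inner by induction.

Apply Lemma 2 to the inner recruits, with $a=0$ and $y=0.18$, and then apply Lemma 3. Except with probability $e^{-0.61/\lambda}+e^{-cM}$, at most $0.18/\lambda+O(1)$ inner spikes are live at once, and there are at most $M/20$ in all. The repeats of neurons other than $u,u'$ are translates of inner spikes by $T$. Hence the repeats obey the same two bounds, up to $O(1)$.

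Now count all recruits, stopping if the bound on live repeats is violated, and apply Lemma 2 with $a=0.18$ and $y=1.62$. Except with probability $e^{-0.8/\lambda}$, at most $(1.8+o(1))/\lambda$ spikes are live at once. Reaching $M$ spikes would require at least $0.94M$ recruits. By Lemma 3 this has probability at most $e^{-cM}$.

Since $1/\lambda\ge L/2$, for large $A$ these conditional probabilities total at most $e^{-0.305L+o(L)}$. Multiplying by (5) gives $o(e^{-L})$. This proves part (a). ∎

### C. Above the threshold

Let $B$ be the whole ring if $N=2r+1$, and an arc of $r+1$ neurons otherwise. All neurons of $B$ are eligible for one another. Split $B$ into a set $B_0$ of size $n_0\sim(1-\delta)|B|$ and two reserves $B_1,B_2$, each of size about $\delta|B|/2$.

Put $\lambda_0=n_0Dq^2$, and fix $\delta$ so small that $\lambda_0L\to2+\varepsilon'$ with $\varepsilon'>0$. For explorations confined to $B_0$, Lemma 2 holds with $n_0,\lambda_0$ in place of $n,\lambda$. Fix a large constant $R\ge3$, depending only on $\delta$, and a small constant $\gamma>0$.

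*Step 1: crossing the barrier.* We use a *scheduled* exploration, which asks only some of the queries. Its targets are the neurons of $B_0$ that have not yet fired in it. It never pairs a spike with one of that spike's own parents. Successive time intervals have quotas of spikes, and querying in an interval ends when its quota is met. The exploration *succeeds* if every quota is met.

For now, suppose that the answers are independent with probability $q^2$. We construct a schedule with $O(L)$ spikes, ending with at least $R/\lambda_0$ spikes within $D/2$ steps, whose success probability $\theta$ satisfies

$$\theta\ge e^{-(2+\gamma)/\lambda_0}. \tag{6}$$

Let $k$ be a large even constant. A *block* consists of $\lfloor D/k\rfloor$ steps and a *window* of $k$ blocks. We measure time in windows. Define

$$h(x,\mu)=x\ln(x/\mu)-x+\mu\quad\text{for }x>\mu,\qquad h(x,\mu)=0\quad\text{otherwise}.$$

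By Stirling's formula, a quota $x=O(L)$ is met by queries of total mean $\mu=O(L)$ with probability at least $\exp[-h(x,\mu)-O(\ln L)]$. There will be $O(\ln L)$ intervals, so the error terms total $o(L)$.

The seed lies in the first half-window. In successive half-windows we require $4,8,16,\dots$ spikes, using parents from the preceding half-window only. We continue until the quota reaches $\sigma/\lambda_0$, where $\sigma$ is a small constant. No spike in such a generation is a parent of another, so $X$ spikes give queries of total mean at least $\lambda_0X^2/10$. The total cost in the exponent is at most

$$\sum_{X=2^i\le\sigma/\lambda_0}2X\ln\frac{20}{\lambda_0X}=\frac{O(\sigma\ln(1/\sigma))}{\lambda_0}.$$

From then on, the quota of each block is $\lceil\lambda_0^{-1}\int_{\rm block}\nu\rceil$, for a positive, piecewise continuous profile $\nu$. We begin with $\nu=\sigma$ for one window, still taking parents from the preceding half-window. This again costs $O(\sigma\ln(1/\sigma))/\lambda_0$.

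After that window, parents are taken from the preceding $k-1$ blocks. Among $X$ spikes, at most $2X$ pairs are forbidden, which is negligible when $X$ is of order $L$. As $N\to\infty$ and then $k\to\infty$, the remaining cost multiplied by $\lambda_0$ therefore has upper limit at most

$$\int h\big(\nu(t),\tfrac12\bar\nu(t)^2\big)\,dt,\qquad \bar\nu(t)=\int_{t-1}^t\nu . \tag{7}$$

We choose $\nu$ by reversing a relaxation in time, as is customary for reversible systems [12]. Fix $y<2$. Let $\rho=y$ on $[-1,0]$, and let $\rho(\tau)=\bar\rho(\tau)^2/2$ for $\tau>0$. Then

$$\bar\rho\,'(\tau)=\rho(\tau)-\rho(\tau-1),$$

which determines $\rho$ one unit interval at a time. The function $\rho$ jumps down at $0$, and this equation keeps it decreasing afterwards. It is positive, and it tends to zero because $\rho(\tau)\le\rho(\tau-1)^2/2\le(y/2)\rho(\tau-1)$.

Take $\sigma=\rho(\tau_0)$, and let $\nu$ follow $\rho(\tau)$ as $\tau$ decreases from $\tau_0$ to $-1$. Along this path $\bar\nu^2/2\ge\rho(\tau+1)$. Its contribution to (7) is thus at most

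$$\int_{-1}^{\tau_0}\left[\rho(\tau)\ln\frac{\rho(\tau)}{\rho(\tau+1)}-\rho(\tau)+\rho(\tau+1)\right]d\tau .$$

Shifting the variable in the terms containing $\rho(\tau+1)$, this equals

$$y\ln y-y+\int_0^{\tau_0+1}\bar\rho\,'\,\ln\frac{\bar\rho^{\,2}}2\,d\tau+\int_{\tau_0}^{\tau_0+1}(\rho-\rho\ln\rho)\,d\tau .$$

As $\tau_0\to\infty$, it tends to

$$y\ln y-y-\int_0^y\ln\frac{x^2}2\,dx=V(y)<2 .$$

Next take $\nu=4-y$ for one window. This costs at most $h(4-y,y^2/2)$, which tends to zero as $y\to2$. In each following window, replace the current value $\nu$ by $\nu^2/2$. These windows cost nothing in (7). Since $4-y>2$, finitely many of them bring $\nu$ above $2R$.

Choosing $y$ close to $2$, then $\tau_0$ large, then $k$ large, proves (6).

*Step 2: some seed succeeds.* There are $S\asymp N^2D$ seeds in $B_0$ with one spike at time $0$ and the other in the first half-window. Let $\theta$ now denote the average over these seeds of the probability in Step 1. Let $Z$ be the number whose scheduled exploration succeeds in the actual network.

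An exploration has $O(L)$ positive answers, and its queries have total mean $O(L^2)$. By Lemma 1, every answer sequence has $1+o(1)$ times the probability it has under independent answers. Hence, for $\gamma<\varepsilon'$,

$$\mathbb EZ\sim S\theta\ge N^c .$$

Condition on one successful exploration, and let $H$ be its set of neurons. By construction, the two marked sources of a neuron of $H$ are never joined by a marked synapse. This is the triangle-free condition of [10].

Now explore from a uniformly random seed, retaining the marks. Call a spike of this second exploration an *entry* if its neuron is in $H$. Its *shift* is its time minus the time at which that neuron fired in the first exploration. Queries with targets in $H$ draw on the second supply. Seed spikes in $H$ are regarded as entries of order 2, and the choice of seed is included in that supply.

Labelling queries as in Section IV B, each required entry contributes one of the following probability factors:

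- $N^{-1+o(1)}$ for an entry of order 2;
- $N^{o(1)}/(ND)$ for an entry of order 2 with the same shift as an earlier entry, since its time is then prescribed;
- $N^{o(1)}q$ for an entry of order 1.

An entry that uses a marked synapse must follow an entry at the source of that synapse, and it inherits the same shift. In particular, the first entry has order 2. There are three cases.

*(i) There is no entry.* Queries with targets outside $H$ are then all new, so both bounds of Lemma 1 apply. The $O(M^3D)$ queries with targets in $H$ would all be negative with probability $1-o(1)$ under independent answers. Success in this case therefore has probability at most $(1+o(1))\theta$.

*(ii) There is an entry of order 0.* Consider the entries that precede the first such entry.

- If at least two have order 1, the probability is at most $N^{-1+o(1)}q^2$.
- If exactly one has order 1, at least two have order 2. Otherwise there would be just two entries, at neurons joined by a marked synapse, and these would be the two marked sources of a third neuron. The probability is therefore at most $N^{-2+o(1)}q$.
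- If none has order 1, two entries of order 2 have equal shifts. The probability is at most $N^{-2+o(1)}/D$.

Each of these bounds is at most $N^{o(1)}/S$.

*(iii) There are entries, but none of order 0.* Ten or more entries have probability at most $N^{-5+o(1)}=o(1/S)$. With fewer than ten, the first entry contributes a factor $N^{-1+o(1)}$. Success also requires $2/\lambda_0$ live recruits outside $H$. By Lemma 2, this has conditional probability at most $e^{-(2-o(1))/\lambda_0}$. By (6), the product is $o(\theta)$ if $\gamma$ is small enough.

Adding the three cases gives

$$\mathbb EZ^2\le\mathbb EZ\left[(1+o(1))S\theta+N^{o(1)}\right]=(1+o(1))(\mathbb EZ)^2 .$$

By Chebyshev's inequality, some seed succeeds with high probability. Only the lists of neurons in $B_0$ have been examined.

*Step 3: filling the network.* Suppose that $s$ distinct neurons of $B$ fire within $D/2$ steps, where $s\le s_*=c/(q\sqrt D)$. Consider a neuron of $B$ whose list has not been examined.

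Summed over pairs of these spikes and over the next $\lfloor D/2\rfloor$ steps, its coincidence probabilities total at least a constant times $s^2Dq^2$. The pairwise intersections of these events total $O(s^3Dq^3+s^4D^2q^4)$. If the constant in $s_*$ is small, Bonferroni's inequality shows that the neuron fires during those steps with probability at least $c\,s^2Dq^2$.

Divide $B_1$ into layers of sizes $\lfloor2^{-j}|B_1|\rfloor$ for $j\ge1$, and use one layer in each successive interval. By the Chernoff bound, $s_{j-1}\le s_*$ firing neurons produce at least

$$s_j=c_12^{-j}\lambda s_{j-1}^2$$

firing neurons in layer $j$, except with probability $e^{-cs_j}$. Here $c_1$ depends only on $\delta$.

If $R$ is large enough that $\lambda s_0\ge8/c_1$, induction gives

$$\lambda s_j\ge c_1^{-1}\,2^{\,j+2}\,2^{2^j}.$$

The failure probabilities sum to $o(1)$, and $s_*$ is reached after $O(\ln\ln N)$ layers. Using $s_*$ of these neurons, one further layer yields $N^{1-o(1)}$ neurons firing within $D/2$ steps.

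At the next time step $t$, each neuron of $B_2$ receives from them a number of spikes with mean $N^{1-o(1)}q\ge N^{1/4-o(1)}$. The Chernoff bound, which also holds for sampling without replacement, shows that with high probability all of $B_2$ fires at time $t$.

The same bound gives two further properties with high probability. Every neuron of $B$ has at least two inputs of delay one from $B_2$. Every neuron of the ring has at least two inputs of delay one among the $r$ neurons to its left.

By the first property, all of $B$ fires at every step after $t$. By the second, the permanently firing arc gains at least one neuron per step until it covers the ring. This proves part (b). ∎

## V. Summary and conclusions

We have replaced the empirical trends of the minimal model by an exact formula for the expected number of polygroups. In large networks the number of groups per pair of input connections depends only on the dimension and on $\lambda=m(m-1)/(nD)$. For small $\lambda$ the count on the ring is proportional to $Nm^4/(rD)$. Delays equal to distance raise it by a factor of $3r/5$ in the sparse limit.

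The same parameter controls whether groups terminate. When inputs are drawn from the whole network, the transition is sharp and occurs at

$$m\sim\sqrt{\frac{2ND}{\ln(N^2D)}}\,.$$

Below this point all groups are of at most logarithmic size, even though neurons may fire repeatedly. Above it, two suitably timed spikes ignite the network. Since $\lambda\to0$ at the transition, ignition becomes possible while a typical trigger still produces no fourth spike.

Several questions remain open. For a ring with $N>2r+1$ and $N/r$ bounded, we have only located the critical value of $\lambda\ln(N^2D)$ between $2$ and $4$. Theorem 3 is asymptotic, and it does not cover bounded $D$ or very long rings, where small oscillating circuits matter. Higher firing thresholds and inhibition would also have to be included before these results could be applied quantitatively to cortex.
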